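# The deepest level of random increasing trees, and a disproof of Robson's convergence conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic law of the number of deepest nodes in the classical families of random increasing trees, answering a question of Bodini, Genitrini and Nurligareev for these families. The law is governed by a periodic function. Our main result is that, for random binary search trees, this function is not constant. Hence the expected number of deepest nodes has no limit, which disproves Robson's convergence conjecture. We also prove that the variance of the height of a random binary search tree has no limit. The proofs use no numerical computation.

## 1. Introduction

Bodini, Genitrini and Nurligareev [4] proved that the number of deepest leaves of a uniform binary tree converges in law. They asked what happens for increasing trees.

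Fix $a\in(0,1]\cup\{r/(r-1):r=2,3,\dots\}$. Start from a root at depth $0$. Attach each new node to an existing node, chosen with probability proportional to its *weight* $a+(1-a)k$, where $k$ is its number of children. This gives:

- binary search trees, or binary increasing trees, for $a=2$;
- $r$-ary increasing trees for $a=r/(r-1)$;
- recursive trees for $a=1$;
- plane-oriented recursive trees for $a=1/2$.

Let $H_n$ be the height of the tree with $n$ nodes, and $C_n$ the number of nodes at depth $H_n$. For $a=2$ there are $2C_n$ deepest external leaves. Let $c>a$ solve $c\log(ae/c)=a-1$, and put
$$\tau=\frac1c,\qquad \theta=c+1-a=c\log\frac ca,\qquad \ell_n=\log n-\frac3{2\theta}\log\log n .$$
For $a=2$, $c=4.311\ldots$

### Previous results

For binary search trees, Devroye [7] proved $H_n\sim c\log n$. Reed [12] proved $\mathbb EH_n=c\ell_n+O(1)$. Reed and Drmota [8] proved $\operatorname{Var}H_n=O(1)$, and Drmota [10] extended this bound to other increasing trees.

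For binary search trees, Drmota [8, 9] and Corre [6] also showed that the law of $H_n$ is described by a travelling wave. They showed that $\mathbb EH_n-c\ell_n$, $\operatorname{Var}H_n$ and $\mathbb EC_n$ are periodic functions of $\ell_n$ up to $o(1)$.

Whether these periodic functions are constant was left open. *Robson's convergence conjecture* (see [9]) asserts that $\mathbb EC_n$ converges. Computations up to $n=10^5$ support it, and Drmota showed that any oscillation is at most of order $10^{-4}$. Corre [6, §3] records this question as open, together with the three analogous questions for the Yule tree, the continuous-time binary search tree.

### New results

**Theorem 1 (the law of the deepest level).** For each $a$ there are a random variable $D\in(0,\infty)$ and a probability generating function $Q$, with $Q(0)=0$ and $Q'(0)>0$, such that the following holds. Put
$$F(t)=\mathbb Ee^{-De^{-\theta t}},\qquad R(t)=\sum_{k\in\mathbb Z}F'(t+k\tau),\qquad \phi(s)=-\frac1\theta\log\Big(1-\big(1-\tfrac ac\big)Q(s)\Big).$$
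Then $\mathbb P(H_n\le h)=F(h\tau-\ell_n)+o(1)$ uniformly in $h$, and for $s\in[0,1]$,
$$\mathbb Es^{C_n}=\int_0^{\phi(s)}R(t-\ell_n)\,dt+o(1).\tag{1}$$

Since $R$ has mean $c$, the law of $C_n$ converges in logarithmic average to the law with generating function $c\phi(s)$. The function $\phi$ plays the role of the Fatou coordinate in [4]. Ordinary convergence depends on whether $R$ is constant.

**Theorem 2 (main theorem).** For random binary search trees, $R$ has infinitely many nonzero Fourier coefficients. None of the following sequences converges:

1. $\mathbb EC_n$, so Robson's convergence conjecture is false;
2. $\mathbb P(C_n=m)$, for any fixed $m\ge1$;
3. $\mathbb EH_n-c\ell_n$;
4. $\operatorname{Var}H_n$.

For the Yule tree, the centred mean height, the variance of the height and the mean number of deepest leaves also fail to converge.

Theorem 1 follows fairly directly from theorems of Aïdékon and Madaule. The main work is Theorem 2, which rests on the next result. For a $\tau$-periodic function $G$, write $\|G\|_y^2=\int_0^\tau|G(x+iy)|^2dx$.

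**Theorem 3.** Let $\tau>0$, and let $f$ be a $C^1$ distribution function satisfying
$$f'(t)=f(t)-f(t-\tau)^2.\tag{2}$$
There is $Y\in[\frac12,\pi]$ such that $P(t)=\sum_{n\in\mathbb Z}f'(t+n\tau)$ is holomorphic in $|\Im t|<Y$, and
$$\mathcal E(d):=d^3\|P\|_{Y-d}^2$$
is unbounded as $d\downarrow0$. In particular, $P$ is not a trigonometric polynomial.

The idea is to examine $f$ at the edge of the widest strip in which it is bounded, where the oscillation is no longer small. We control $f$ there with a barrier, in the spirit of the sliding method [2]. We then rescale, and prove a Liouville-type lemma which shows that the terms of $P$ cannot cancel.

We prove non-convergence only for $a=2$, and the argument gives no numerical lower bound on the amplitude.

Throughout, $K$ and $\delta$ denote positive constants that may change from line to line, and $X\lesssim X'$ means $X\le KX'$.

## 2. Proof of Theorem 1

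As in [5, 6], we view birth times as a branching random walk. Let each node give birth at a rate equal to its weight. Write $T_v$ for the birth time of $v$, $|v|$ for its depth, and $\sigma_n$ for the birth time of the $n$th node. With $n$ nodes the total rate is $n+a-1$, so $\sigma_n-\log n$ converges almost surely to a finite limit $\zeta$.

The mean birth intensity at age $t$ is $ae^{(1-a)t}$. With $U(v)=\theta(T_v-|v|\tau)$, this gives
$$\mathbb E\sum_{|v|=1}e^{-U(v)}g(T_v)=\int_0^\infty ce^{-ct}g(t)\,dt.$$
Hence, summing over the first generation,
$$\mathbb E\sum e^{-U}=1,\qquad \mathbb E\sum Ue^{-U}=0,\qquad \mathbb E\sum U^2e^{-U}<\infty .$$
The birth time $T$ of the root's $k$th child satisfies
$$\mathbb Ee^{-2\lambda T}=\prod_{j<k}\frac{a+(1-a)j}{2\lambda+a+(1-a)j}.$$
By Minkowski's inequality, $\sum_{|v|=1}e^{-\lambda T_v}\in L^2$ for all $\lambda>\max(0,1-a)$. Thus $\sum e^{-U}$ and $\sum U^+e^{-U}$ lie in $L^2$. The walk is non-lattice and survives almost surely.

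Under these hypotheses, which allow infinitely many children, the following facts are known. Put $t_h=h\tau+\frac3{2\theta}\log h$.

- The derivative martingale has a limit $Z\in(0,\infty)$. It satisfies $Z=\sum_{|u|=k}e^{-U(u)}Z_u$, where the $Z_u$ are the limits for the subtrees [1, 3].
- The sequence $\min_{|v|=h}T_v-t_h$ is tight [1].
- The point process $\{T_v-t_h:|v|=h\}$ converges in law to a Poisson process of random intensity $\lambda_0Ze^{\theta x}dx$, in which each point $x$ is replaced by $x+\mathcal D_x$. Here $\lambda_0>0$, and the $\mathcal D_x$ are independent copies of a point process $\mathcal D$ on $[0,\infty)$ [11, Theorem 1.1].

Mark each node independently with probability $1-s$. Let $\Theta_h^s$ be the first time at which there is a marked node at depth $h+1$ or any node at depth $h+2$. Then
$$\mathbb P(\Theta_h^s>\sigma_n)=\mathbb P(H_n\le h)+\mathbb E[s^{C_n};H_n=h+1].\tag{3}$$

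Define
$$G_s(t)=\mathbb E\big[s^{\#\text{children of the root at time }t};\ \text{no grandchild at time }t\big],$$
with $G_s(t)=1$ for $t\le0$. This function is positive and continuous in $t$. The facts above give
$$\mathbb P(\Theta_h^s>t_h+t)=\mathbb E\prod_{|v|=h}G_s(t_h+t-T_v)\longrightarrow\mathbb Ee^{-\Lambda(s)Ze^{\theta t}},\tag{4}$$
where
$$\Lambda(s)=\lambda_0\int_0^\infty e^{-\theta r}\Big(1-\mathbb E\prod_{x\in\mathcal D}G_s(r-x)\Big)dr.$$

For $t>0$, the series $G_s(t)$ has nonnegative coefficients in $s$, and the first two are positive. So $\Lambda(0)-\Lambda(s)$ has nonnegative coefficients and a positive linear coefficient. Also $\Theta_h^1=\Theta_{h+1}^0$, which gives $\Lambda(1)/\Lambda(0)=e^{-\theta\tau}=a/c$. Therefore $\Lambda(s)/\Lambda(0)=e^{-\theta\phi(s)}$, with $\phi$ of the stated form.

Next, condition on the birth times of the first $k$ generations, which generate a $\sigma$-field $\mathcal F_k$. Applying (4) in each subtree gives
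$$\limsup_h\mathbb P(\Theta_h^s>t_h+t\mid\mathcal F_k)\le\mathbb E\big[e^{-\Lambda(s)Ze^{\theta t}}\mid\mathcal F_k\big].$$
By (4) the expectations converge, so these conditional probabilities converge in $L^1$ to the right side. As $k$ is arbitrary, (4) holds jointly with $\zeta$.

Put $D=\Lambda(0)c^{-3/2}Ze^{\theta\zeta}$. When $h\tau-\ell_n$ stays bounded, the left side of (3) is therefore $F(h\tau-\ell_n+\phi(s))+o(1)$. The case $s=0$, with monotonicity in $h$, gives the law of $H_n$ and the tightness of $H_n-c\ell_n$. Subtracting that case and summing over $h$ gives (1). ∎

The function $F$ is the distribution function of $\Xi=(\log D-\log W')/\theta$, with $W'$ an independent standard exponential variable. Hence
$$|\hat F(\omega)|\le|\Gamma(1+i\omega/\theta)|,\qquad\text{where }\hat F(\omega)=\int e^{-i\omega t}dF(t).\tag{5}$$
The Fourier coefficients of $R$ are $c\hat F(\omega_k)$, where $\omega_k=2\pi k/\tau$. So $R$ is real analytic. Apply Montel's theorem along subsequences on which $\ell_n$ converges modulo $\tau$. This lets us extract coefficients in (1):
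$$\mathbb P(C_n=m)=\sum_{j=1}^m\frac{[s^m]\phi(s)^j}{j!}R^{(j-1)}(-\ell_n)+o(1).\tag{6}$$

## 3. The wave in the complex plane

In Sections 3–5, $f$ is as in Theorem 3. Put $\rho=(\log2)/\tau$, so that $e^{\rho x}$ doubles when $x$ increases by $\tau$. With $w=1-f$, equation (2) has the two equivalent forms
$$(e^{-t}f)'=-e^{-t}f(t-\tau)^2,\qquad w'=w-w(t-\tau)\big(1+f(t-\tau)\big).\tag{7}$$

**Lemma 4.** The function $f$ is entire, and $|f(t)|\lesssim e^{\Re t}$ for $\Re t\le0$. Let $Y$ be the supremum of all $y$ such that $f$ is bounded on $|\Im t|\le y$. Then $\frac12\le Y\le\pi$, and:

(a) $\sup_x|f(x+i(Y-d))|\ge1/(2d)$ for $0<d<\frac12$.

(b) On each strip $|\Im t|\le y<Y$, the function $w$ decays exponentially as $\Re t\to+\infty$.

(c) For $x\ge0$ and all real $y$, $\;|f(x+iy)|\le Ke^{\rho x}\exp\big(Ke^{\rho x}(|y|-Y)^+\big)$.

*Proof.* Put $\alpha=e^\tau$ and $\Phi(u)=f(\log u)/u$. Then
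$$\Phi'(u)=-\alpha^{-2}\Phi(u/\alpha)^2.\tag{8}$$
For very negative $t$ we have $f'\ge f-f^2\ge\frac34f$. So $\Phi(u)=O(u^{-1/4})$ as $u\downarrow 0$, and (8) shows that $\Phi(0+)$ is finite and positive.

Picard iteration in the integrated form of (8), with uniqueness, shows that $\Phi$ is holomorphic near $0$. The equation extends it from any disc of radius $r$ to the disc of radius $\alpha r$. Thus $\Phi$ and $f(t)=e^t\Phi(e^t)$ are entire. Since $\Phi$ decreases on $\mathbb R$, $f$ is unbounded on $\Im t=\pi$. So $Y\le\pi$.

(a) Suppose $|f|\le M$ on a horizontal line, with $M\ge1$. Induction in (2), using Leibniz's rule, gives $|f^{(k)}|\le k!\,(2M)^kM$ on that line. So $f$ is bounded on every strip of half-width less than $1/(2M)$ around the line. This proves (a) and $Y\ge\frac12$.

(b) For large real $t$ we have $w(t-\tau)\ge w(t)$ and $f(t-\tau)\ge\frac12$. Then (7) gives $w'\le-w/2$. Now apply the two-constants theorem on the rectangles $[x-1,x+1]\times[0,y']$, where $y<y'<Y$.

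(c) Let $M(x)=\max(1,\sup_{\Re t\le x}|f|)$. Integrating (7) horizontally gives $M(x+\tau)\le KM(x)^2$. Hence $\log|f(t)|\le K_0e^{\rho\Re t}$ on $\mathbb C$, for some constant $K_0$.

Fix $y_1\in(0,Y)$, and let $M_1\ge1$ bound $f$ on $|\Im t|\le y_1$. Apply the Phragmén–Lindelöf principle on the strip $y_1\le y\le y_1+\pi/(2\rho)$ to
$$\log|f|-\log M_1-K_0e^{\rho x}\sin\rho(y-y_1).$$
Together with the global bound and symmetry, this gives
$$\log|f(x+iy)|\le\log M_1+K_0\rho e^{\rho x}(|y|-y_1)^+\quad\text{on }\mathbb C.\tag{9}$$

Since $f(t)^2=(f-f')(t+\tau)$, Cauchy's estimate gives $|f(t)|^2\le\frac2r\max_{|z-t-\tau|\le r}|f(z)|$ for $r\le1$. Iterating with radii $r2^{-k}$ yields
$$|f(t)|\le\frac8r\Big(\max_{|z-t-m\tau|\le r}|f(z)|\Big)^{2^{-m}}.$$
Take $r=e^{-\rho x}$, insert (9), and let $m\to\infty$. The constant $M_1$ disappears. Letting $y_1\uparrow Y$ proves (c). ∎

By this lemma and (2), $f'$ decays exponentially at both ends of each closed substrip of $|\Im t|<Y$. So $P$ is holomorphic in $|\Im t|<Y$.

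From now on, for any function $G$ we abbreviate
$$G[x,d]=G\big(x+i(Y-d)\big).$$

## 4. A sliding barrier

Fix $d_0\le1/100$ so small that
$$d^{-1/4}>50\,\big(2+\log(1/d)\big)\qquad(0<d\le d_0).\tag{10}$$

**Lemma 5.** There is $\kappa>0$ such that, with $N(x)=\kappa e^{\rho x}$,
$$|f[x,d]|\le5N(x)e^{-N(x)d}+d^{-1/2}\qquad\text{on }\ \Omega=\{(x,d):4/N(x)\le d\le d_0\}.$$

*Proof.* **The barrier.** Put $\beta=2-2^{3/4}$ and $\gamma=(1+5\beta)/(2-2^{-1/4})$. Writing $N=N(x)$, define
$$\nu(x)=N+N^{3/4},\qquad b(x,d)=\log(4N)+\gamma N^{-1/4}-\nu(x)d,\qquad B=\max(e^b,d^{-1/2}).$$
Since $N(x+\tau)=2N(x)$, direct calculation gives
$$q(x,d):=2b(x,d)-b(x+\tau,d)-\log(2\nu(x))=\beta N^{-1/4}(5-Nd)+O(N^{-1/2}),\tag{11}$$
uniformly in $d$.

All error terms below are independent of $\kappa$. Choose $N_0>6/d_0$ large enough for the estimates below to hold when $N\ge N_0$. Then use Lemma 4(b) to choose $\kappa$ so small that
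$$|f(x+iy)|\le2\quad\text{whenever }N(x)\ge1\text{ and }|y|\le Y-4/N_0.\tag{12}$$

We claim that for every $y\in[0,Y)$,
$$|f(x+i(y-d))|\le B(x,d)\quad\text{on }\Omega.\tag{13}$$
Letting $y\uparrow Y$ then proves the lemma for $N\ge N_0$. For $N<N_0$ it follows from (12).

**First contact.** Note that $B\ge10$, so (13) is strict at $y=0$. Suppose it fails at some $y_1<Y$. By Lemma 4(b), the set of $(y,x,d)\in[0,y_1]\times\Omega$ where $|f(x+i(y-d))|\ge B(x,d)$ is compact. Take a point of this set with least $y$.

For this $y$, (13) holds on all of $\Omega$, with equality at $t_0=x+i(y-d)$. By (12), $d<4/N_0$, so $N=N(x)>N_0$ and $d<d_0$. We rule out three cases.

**Case 1: $Nd=4$.** Consider the disc of radius $r=3/(2N)$ about $t_1=t_0+\tau$. Its points $x'+i(y-d')$ satisfy $5-o(1)\le N(x')d'\le11+o(1)$ as $N\to\infty$. So $(x',d')\in\Omega$, and $B=e^b$ there.

On this disc the second derivatives of $b$ are $O(N)$. Therefore
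$$b(x',d')=b(x+\tau,d)+\Re\big(\lambda(t-t_1)\big)+O(1/N),\qquad t=x'+i(y-d'),$$
for some $\lambda\in\mathbb C$ with $|\lambda|=\nu(x+\tau)+O(1)$. For a suitable $K$, the function
$$g(t)=f(t)\exp\big(-b(x+\tau,d)-\lambda(t-t_1)-K/N\big)$$
thus has modulus at most $1$ on the disc. Since $|\lambda|r\ge2$, the Schwarz–Pick inequality gives, at $t_1$,
$$|(1-\lambda)g-g'|\le(1+|\lambda|)|g|+\frac{1-|g|^2}r\le1+|\lambda|.$$
Consequently
$$e^{2b(x,d)}=|f(t_0)|^2=|(f-f')(t_1)|\le\big(2\nu(x)+O(1)\big)e^{b(x+\tau,d)+K/N}.$$
This says $q(x,d)\le O(1/N)$. But (11) gives $q(x,d)=\beta N^{-1/4}+O(N^{-1/2})$, a contradiction.

**Case 2: $4<Nd<12$.** The contact point is interior to $\Omega$. Near it, $B=e^b$ and $\log|f|$ is harmonic. Since $\log|f|-b$ has a local maximum there, $\Delta b\ge0$ at that point. But for large $N$,
$$\Delta b=\rho^2\Big(\tfrac\gamma{16}N^{-1/4}-\big(N+\tfrac9{16}N^{3/4}\big)d\Big)<0.$$

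**Case 3: $Nd\ge12$.** The segment $\{x-\tau\}\times[d,d_0]$ lies in $\Omega$. Integrate (7) vertically from $x+i(y-d_0)$, using (12) and (13):
$$B(x,d)\le2+\int_d^{d_0}\Big(e^{2b(x-\tau,r)}+\frac1r\Big)dr\le2+\log\frac1d+e^{q(x-\tau,d)}B(x,d).$$
Put $M=N/2$, so that $Md\ge6$. By (11),
$$q(x-\tau,d)\le-\beta M^{3/4}d/7\le-d^{1/4}/25.$$
Hence $e^{q(x-\tau,d)}\le1-d^{1/4}/50$. As $B\ge d^{-1/2}$, we get $d^{-1/4}\le50(2+\log(1/d))$, contradicting (10). ∎

**Lemma 6.** For $(x,d)\in\Omega$ and $k\ge1$,
$$|f'[x+k\tau,d]|\lesssim d^{-1}e^{-\delta k}\Big(1+\max_{d\le r\le d_0}|f[x,r]|\Big).$$

*Proof.* Let $V_k=\max_{d\le r\le d_0}|w[x+k\tau,r]|$. By Lemma 5,
$$\int_d^{d_0}|1+f[x+k\tau,r]|\,dr\le d_0+5e^{-4}+2\sqrt{d_0}<\tfrac12 .$$
Integrate the second equation of (7) vertically, with integrating factor $e^{-t}$. With Lemma 4(b), this gives $V_{k+1}\le Ke^{-\delta k}+V_k/2$. So $V_k\lesssim e^{-\delta k}(1+V_0)$. Finally, $|1+f[x+k\tau,d]|\lesssim1/d$ by Lemma 5, and (7) gives the bound on $f'=-w'$. ∎

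## 5. Rigidity, and the proof of Theorem 3

Call a sequence $g=(g_n)_{n\in\mathbb Z}$ of entire functions a *cascade* if $g_{n+1}'=-g_n^2$ for all $n$ and, for some $K$,
$$|g_n(z)|\le K2^n\exp\Big(2^n\big(K(\Re z)^--K^{-1}(\Re z)^+\big)\Big).\tag{14}$$
For a cascade, define
$$S_g(z)=\sum_{n\in\mathbb Z}g_n(z)^2\quad(\Re z>0),\qquad \mathcal I(g)=\sup_{r>0}r^3\int_{\mathbb R}|S_g(r+is)|^2ds .$$

**Lemma 7 (rigidity).** Every nonzero cascade has $\mathcal I(g)=\infty$. In particular $S_g\not\equiv0$.

*Proof.* The class of cascades and the value of $\mathcal I$ are invariant under index shifts. They are also invariant under $g_n(z)\mapsto\lambda g_n(\lambda z+is)$, for $\lambda>0$ and $s\in\mathbb R$. We show that a limit of such rescalings consists of pure exponentials.

**Step 1: a sharp upper bound.** No $g_n$ vanishes identically, since otherwise all would. Let $m_n(x)=\sup_{\Re z=x}|g_n(z)|$. By the three-lines theorem and (14), $\log m_n$ is convex and decreasing, and
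$$\chi_n=\lim_{x\to-\infty}\frac{\log m_n(x)}{|x|}\in(0,\infty).$$
Cauchy's estimate and integration give, for $x\le0$,
$$m_n(x)^2\le m_{n+1}(x-1),\qquad m_{n+1}(x)\le m_{n+1}(0)+\int_x^0m_n^2 .\tag{15}$$
Thus $\chi_{n+1}=2\chi_n$. After a dilation we may assume $\chi_n=2^n$.

By convexity, $g_n$ has exponential type at most $2^n$. Bernstein's inequality on the imaginary axis gives $m_n(0)^2\le2^{n+1}m_{n+1}(0)$. So the bounded sequence $p_n=m_n(0)/2^{n+2}$ satisfies $p_n^2\le p_{n+1}$, which forces $p_n\le1$. Therefore
$$m_n(x)\le2^{n+2}e^{-2^nx}\qquad(x\le0).\tag{16}$$

**Step 2: the bound is nearly attained.** Define $\varepsilon_n\ge0$ by $m_n(-2^{1-n})=2^{n+2}e^{2-\varepsilon_n}$. We claim that $\varepsilon_n\to0$ as $n\to-\infty$.

Suppose $\varepsilon_n\ge\varepsilon$ for infinitely many $n<0$, where $0<\varepsilon<1$. For such an $n$, put $\lambda=1-\varepsilon/2$ and
$$M_k(x)=\lambda2^{n+k+2}\big(\lambda^{-1}e^{-\lambda2^nx}\big)^{2^k},\qquad -2^{1-n}\le x\le0,\quad k\ge0.$$
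We have $m_n\le M_0$ at both endpoints, hence on the whole interval by log-convexity. Also $M_{k+1}'=-M_k^2$ and $M_k(0)\ge2^{n+k+2}\ge m_{n+k}(0)$. By (15) and induction, $m_{n+k}\le M_k$.

Take $k=-n$ and $x=-2^{1-n}$, and let $n\to-\infty$. This gives
$$\chi_0\le\lambda-\tfrac12\log\lambda<1,$$
because $\frac12<\lambda<1$. This contradicts $\chi_0=1$ and proves the claim.

**Step 3: the limit.** Choose real $s_n$ with $|g_n(-2^{1-n}+is_n)|\sim2^{n+2}e^2$ as $n\to-\infty$. The cascades
$$\big(2^{-n}g_{n+k}(2^{-n}z+is_n)\big)_{k\in\mathbb Z}$$
satisfy (14) with a common constant. A subsequence converges to a cascade $G$. The sums converge by (14), and Fatou's lemma gives $\mathcal I(G)\le\mathcal I(g)$.

By (16), $|e^zG_0(z)|\le4$ on $\Re z\le0$, with equality at $z=-2$. The maximum principle gives $G_0=c_0e^{-z}$. The recurrence and the decay at $+\infty$ then give $G_k=c_ke^{-2^kz}$, with $c_k\ne0$, for every $k\in\mathbb Z$.

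On each line $\Re z=r>0$, the function $S_G$ is thus an absolutely convergent trigonometric series with distinct frequencies and nonzero coefficients. Its mean square is positive, so $\mathcal I(G)=\infty$. ∎

Cascades arise by rescaling $f$ near the edge of the strip. Define
$$A(x)=e^{-\rho x}\max_{0\le d\le d_0}|f[x,d]|.$$
By Lemma 4(c), $A$ is bounded on $x\ge0$. Moreover,
$$\limsup_{x\to\infty}A(x)>0.\tag{17}$$
Indeed, Lemma 4(a) provides points with $|f[x,d]|\ge1/(3d)$ and $d\to0$. Necessarily $x\to\infty$, and Lemma 5 forces $e^{\rho x}d$ to stay bounded.

**Lemma 8.** Let $x_j\to\infty$, $d_j=e^{-\rho x_j}$ and $t_j(z)=x_j+iY-id_jz$. Along a subsequence there is a cascade $g$ such that, locally uniformly,
$$-id_jf(t_j(z)+n\tau)\to g_n(z)\ \text{ on }\mathbb C,\qquad d_j^2P(t_j(z))\to S_g(z)\ \text{ on }\Re z>0 .$$
If $\inf_jA(x_j)>0$, then $g\ne0$.

*Proof.* Lemma 4(c) and Montel's theorem give the limits $g_n$. Lemmas 4(c) and 5 give (14). Equation (2) gives $g_{n+1}'=-g_n^2$ and
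$$d_j^2f'(t_j(z)+n\tau)\to g_{n-1}(z)^2 .$$

To sum over $n$, fix a compact subset of $\Re z>0$ and a large $n_0$. By Lemma 4 and (2), the terms $n\le-n_0$ contribute $O(4^{-n_0})+o(1)$ as $j\to\infty$. By Lemmas 5 and 6, the terms $n>n_0$ contribute $O(2^{n_0}e^{-\delta2^{n_0}})+o(1)$. This proves the second limit.

Finally, suppose $A(x_j)\ge\varepsilon$, with the maximum attained at $d=r_jd_j$. Lemma 5 shows that $r_j$ is bounded. Hence $|g_0(r)|\ge\varepsilon$ at a limit point $r$ of $(r_j)$. ∎

**Proof of Theorem 3.** By (17), Lemma 8 produces a nonzero cascade $g$. A change of variables and Fatou's lemma give $\mathcal I(g)\le\limsup_{d\downarrow0}\mathcal E(d)$. By Lemma 7, this upper limit is infinite. ∎

We also need a local version. For each $\varepsilon>0$ there is $\eta>0$ such that, for all large $x$,
$$A(x)\ge\varepsilon\ \text{ and }\ 1\le de^{\rho x}\le2\quad\Longrightarrow\quad\int_{x-d}^{x+d}|P[s,d]|^2ds\ge\eta d^{-3}.\tag{18}$$
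Otherwise Lemma 8 would give a nonzero cascade whose sum $S_g$ vanishes on a segment, hence everywhere.

## 6. The mean and the law do not converge

Now let $a=2$. Splitting at the root gives
$$\mathbb P(H_n\le h+1)=\frac1n\sum_{j=0}^{n-1}\mathbb P(H_j\le h)\,\mathbb P(H_{n-1-j}\le h),$$
with $H_0=-1$. By Theorem 1, $\Psi(x)=F(-\log x)$ therefore satisfies Drmota's equation
$$x\Psi(e^{-\tau}x)=\int_0^x\Psi(y)\Psi(x-y)\,dy .$$
Its Laplace transform $\Phi$ satisfies (8). So $f(t)=e^t\Phi(e^t)$ satisfies (2).

This $f$ is the distribution function of $\Xi+\log W$, where $W$ is an independent standard exponential variable. Thus
$$\hat f(\omega)=\Gamma(1-i\omega)\hat F(\omega).\tag{19}$$
The Fourier coefficients of $P$ are $c\hat f(\omega_k)$. By Theorem 3, infinitely many are nonzero. By (19), the same holds for $R$.

The sum in (6) multiplies the $k$th Fourier coefficient of $R$ by a polynomial in $\omega_k$. This polynomial is nonzero because $\phi'(0)>0$. So the sum is a nonconstant periodic function of $\ell_n$. Since $\ell_n\to\infty$ and $\ell_{n+1}-\ell_n\to0$, every phase modulo $\tau$ is a limit point of $\ell_n$. This proves assertion 2.

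For the moments, let $X_t$ be the smallest point of $t+\tau\mathbb Z$ that is at least $\Xi$. Define the periodic functions
$$\mu(t)=\mathbb EX_t-\tau/2,\qquad \mathcal V(t)=\operatorname{Var}X_t.$$
All centred absolute moments of $H_n$ are bounded [8]. Hence Theorem 1 gives
$$\tau\mathbb EH_n-\ell_n=\mu(-\ell_n)+\tau/2+o(1),\qquad \tau^2\operatorname{Var}H_n=\mathcal V(-\ell_n)+o(1).\tag{20}$$

By Lemma 4, $\Xi+\log W$ has exponential tails, and so does $\Xi$. The formula for $F$ gives $F'(t)\le\theta\min\{1-F(t),F(t+\theta^{-1}\log2)\}$, so $F'$ decays exponentially. We may therefore differentiate
$$\mathbb EG(X_t)=\sum_nG(t+n\tau)\big(F(t+n\tau)-F(t+(n-1)\tau)\big)$$
term by term when $G$ is a polynomial. For any real $L$, this gives
$$\mu'=1-\tau R,\qquad \mathcal V'=2\tau\big((\mu-L)R-R_L\big),\tag{21}$$
where
$$R_L(t)=\sum_n(t+n\tau-L)F'(t+n\tau).$$
Thus $\mu$ is nonconstant, which proves assertion 3.

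The height increases exactly when a deepest node receives a child, so
$$\mathbb EH_{n+1}-\mathbb EH_n=\frac{2\,\mathbb EC_n}{n+1}.$$
Suppose $\mathbb EC_n\to\xi$. Sum this identity from $n$ to $\lfloor e^xn\rfloor$ and use (20). We get $\mu(t-x)-\mu(t)=(2\tau\xi-1)x$ for all $t$ and all $x>0$. Then the periodic function $\mu$ is constant, a contradiction. This proves assertion 1.

## 7. The variance does not converge

We show that a constant variance would force $\mathcal E$ to be bounded.

If $G$ is periodic, holomorphic in a strip and real on $\mathbb R$, with Fourier coefficients $G_k$, then $\|G\|_y$ is nondecreasing in $y\ge0$, and
$$\|G\|_y^2\asymp\sum_{k\ge0}|G_k|^2e^{2y\omega_k}.\tag{22}$$

Fix $j_0$ with $2^{-j_0}\le d_0$. For $j\ge j_0$, put $\mathcal E_j=\mathcal E(2^{-j})$ and $\mathcal E_j^*=1+\max_{j_0\le i\le j}\mathcal E_i$. By Theorem 3 and the monotonicity of the norms, $\mathcal E_j$ is unbounded. Define $P_L$ like $R_L$, with $f$ in place of $F$.

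**Lemma 9.** On the line $\Im t=Y-2^{-j}$,
$$|P|+|P_{j\tau}|\lesssim4^j,\qquad \|P\|^2+\|P_{j\tau}\|^2\lesssim8^j\mathcal E_j^*.$$
In particular, $\mathcal E_j\lesssim2^j$.

*Proof.* Fix an integer $k_0\ge0$ with $\kappa2^{k_0}\ge4$. For $x\in[0,\tau]$,
$$\sum_n(1+|n-j|)\,|f'[x+n\tau,2^{-j}]|\lesssim2^j+\sum_{n=0}^{j+k_0}(1+|n-j|)\,4^nA(x+n\tau).\tag{23}$$
Here the terms $n\le0$ are bounded by Lemma 4, and the terms $n>j+k_0$ by Lemma 6. For the remaining terms, (2) and the boundedness of $A$ give $|f'|\lesssim2^n+4^nA(x+(n-1)\tau)$. The pointwise assertion follows from (23).

For the norm bound we need a recurrence for $A$. Vertical integration of (7) gives
$$e^{\rho x}A(x+\tau)\lesssim1+\int_0^{d_0}|f[x,r]|^2dr .$$
Let $x$ be large and $N=N(x)$. For $r\le4/N$, bound $|f|$ by $e^{\rho x}A(x)$. For $r\ge4/N$, Lemma 5 gives
$$|f[x,r]|^2\le2\big(e^{\rho x}A(x)\big)^{3/2}\big(5Ne^{-Nr}\big)^{1/2}+2/r .$$
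Hence $A(x+\tau)\lesssim A(x)^{3/2}+e^{-\rho x/2}$. For a small fixed $\varepsilon>0$, it follows that
$$A(x+\tau)\le\tfrac12A(x)+K\mathbf 1_{\{A(x)\ge\varepsilon\}}+Ke^{-\rho x/2}.\tag{24}$$

Integrate (18), with $d=2^{-n}$, over the set $\{x\in[n\tau,(n+1)\tau]:A(x)\ge\varepsilon\}$. For large $n$, this shows that the set has measure $\lesssim2^{-n}\mathcal E_n$.

Put $I_n^2=2^n\int_0^\tau A(x+n\tau)^2dx$. Then (24) gives
$$I_{n+1}\le2^{-1/2}I_n+K\sqrt{\mathcal E_n^*}\qquad\text{and}\qquad I_{n+1}\lesssim I_n+1 .$$
So $I_n^2\lesssim\mathcal E_j^*$ for all $0\le n\le j+k_0$. Minkowski's inequality in (23) completes the proof. ∎

**Transfer from $f$ to $F$.** By (5), (19) and Fourier inversion, $y_0:=Y-\pi/2$ is positive. The Fourier coefficients of $R_L$ are $c(i\hat F'-L\hat F)(\omega_k)$, and likewise for $P_L$ with $\hat f$. For $\omega\ge1$, Stirling's formula and (19) give
$$|\Gamma(1-i\omega)|^2\asymp\omega e^{-\pi\omega},\qquad i\hat F'-L\hat F=\frac{i\hat f'-\big(L+\log\omega+O(1)\big)\hat f}{\Gamma(1-i\omega)}.\tag{25}$$
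In particular, $R$, $R_L$ and $\mu$ are holomorphic in $|\Im t|<y_0$.

**A consequence of constant variance.** Suppose that $\operatorname{Var}H_n$ converges. By (20), $\mathcal V$ is constant. Put $u(t)=\mu(t)-L-t$. Then (21) gives
$$u'=-\tau R,\qquad (u^2)'=-2\tau(R_L-tR).$$

Any holomorphic function $u$ satisfies
$$r|u'(t)|^2\le2\sup_{|z-t|\le r}|(u^2)'(z)| .$$
To see this, let $M$ be $r$ times the supremum. If $|u(t)|^2\le M$, then $|u|^2\le2M$ on the disc, and Cauchy's estimate applies. Otherwise use $u'=(u^2)'/(2u)$ at $t$.

So, for closed discs inside the strip and uniformly in $L$,
$$r|R(t)|^2\lesssim\sup_{|z-t|\le r}\big(|R(z)|+|R_L(z)|\big).\tag{26}$$
Take $\Im t=y_0-d/2$ and $r=d/8$, with $d$ small. Square (26), bound the squared supremum by an area mean over the disc of radius $2r$, and integrate over a period. With the Cauchy–Schwarz inequality, this yields
$$d^2\|R\|_{y_0-d/2}^4\lesssim\|R\|_{y_0-d/4}^2+\|R_L\|_{y_0-d/4}^2.\tag{27}$$

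**Choice of scale.** For a large $m$, let $J$ maximize $\mathcal E_j\min(1,4^{m-j})$ over $j\ge j_0$. The maximum exists because $\mathcal E_j\lesssim2^j$. As $m\to\infty$, both $J$ and $\mathcal E_J$ tend to infinity, and
$$\mathcal E_j^*\le2\,\mathcal E_J\max(1,4^{j-J})\qquad(j\ge j_0).\tag{28}$$
We apply (27) with $d=2^{-J}$ and $L=J(\tau-\log2)$.

For the left side, use (19), (22), (25) and the inequality $1/\omega\ge de^{-d\omega}$. They give
$$\|R\|_{y_0-d/2}^2\gtrsim d\sum_{k\ge1}|\hat f(\omega_k)|^2e^{2(Y-d)\omega_k}\gtrsim d^{-2}\mathcal E_J .$$

For the right side, consider a block $2^j\le\omega_k<2^{j+1}$ with $j\ge j_0$. On it, (25) gives
$$|\hat F|+|i\hat F'-L\hat F|\lesssim2^{-j/2}e^{\pi\omega_k/2}\Big(|i\hat f'-j\tau\hat f|+(1+|j-J|)\,|\hat f|\Big).$$
By Lemma 9 and (22), this block contributes at most
$$K\,4^j(1+|j-J|)^2e^{-2^{j-J-1}}\mathcal E_j^*$$
to the right side of (27). By (28), these contributions sum to $O(d^{-2}\mathcal E_J)$. The finitely many lower frequencies contribute $O(J^2)$.

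Thus (27) gives $d^{-2}\mathcal E_J^2\lesssim d^{-2}\mathcal E_J$. This contradicts $\mathcal E_J\to\infty$ and proves assertion 4.

**The Yule tree.** By [6, §2], the centred mean and the variance of the Yule height are asymptotically periodic. Up to affine changes, the periodic functions are $\mu$ and $\mathcal V$ built from a distribution function $f$ solving (2), in place of $F$. Also by [6], the mean number of deepest leaves converges if and only if the centred mean height does.

Here $\mu'=1-\tau P$, so Theorem 3 settles both means. If the variance converged, (26) would hold for $P$ and $P_L$. Take $L=j\tau$, $r=2^{-j}$ and $\Im t=Y-2^{1-j}$. Lemma 9 and the maximum principle then give $|P(t)|^2\lesssim8^j$. So $\mathcal E_j$ would be bounded, a contradiction. This completes the proof of Theorem 2. ∎
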